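\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\ic}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Av}{\mathrm{Av}}
\newcommand{\bj}{\boldsymbol{j}}
\newcommand{\bs}{\boldsymbol{\sigma}}
\newcommand{\step}[1]{\medskip\noindent\underline{\emph{$\triangleright$ #1}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{result}[theorem]{Meta-theorem}

\begin{document}

\title[Almost global existence by adiabatic switching]{Almost global existence for Hamiltonian PDEs by adiabatic switching}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the abstract almost global existence theorem of Bambusi, Bernier, Gr\'ebert and Imekraz for weakly non resonant semilinear Hamiltonian PDEs. The Birkhoff normal form is obtained to any order in a single step: the change of variables consists in slowly switching on the nonlinearity, and the new Hamiltonian is given by the energy balance. No cohomological equation is solved and no Poisson bracket is estimated. One weighted energy then controls the high modes. The multilinear estimates assumed in the original theorem are not needed.
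\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We are interested in the lifespan of small solutions to semilinear Hamiltonian PDEs whose linear part has discrete spectrum. In a basis of eigenfunctions, such an equation reads
\begin{equation}
\label{eq:pde}
\ic \partial_t u_j = \omega_j u_j + g_j(u), \qquad g_j = \partial_{\overline{u_j}} G, \qquad j \in \mathbb{N} := \{1,2,\dots\},
\end{equation}
where the frequencies $\omega_j$ are positive and the real function $G$ is at least cubic at the origin. The phase spaces are
$$
h^s := \Big\{ u \in \mathbb{C}^{\mathbb{N}} \ | \ \|u\|_{h^s}^2 := \sum_{j\in \mathbb{N}} j^{2s} |u_j|^2 < \infty \Big\}, \qquad s \in \mathbb{R}.
$$
For data of size $\varepsilon$, the local theory provides a lifespan of order $\varepsilon^{-1}$. One speaks of \emph{almost global existence} when this can be improved to $\varepsilon^{-r}$ for every $r$.

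\medskip

The answer depends on the small divisors $\pm\omega_{j_1} \pm \cdots \pm \omega_{j_q}$. When they are bounded from below by a negative power of the \emph{third} largest index, Birkhoff normal forms yield almost global existence. This goes back to Bambusi \cite{Bam03} and Bambusi--Gr\'ebert \cite{BG06}, and covers the Klein--Gordon equation on Zoll manifolds \cite{BDGS07}. On a general compact manifold, the available bound involves the \emph{largest} index, and for a long time it only led to a limited gain over the local theory (see e.g. \cite{DI17}). Bernier, Faou and Gr\'ebert \cite{BFG20} showed that this weak bound is enough for the wave equation on tori, at the price of extra smoothness of the data. Bambusi, Bernier, Gr\'ebert and Imekraz \cite{BBGI} then proved an abstract theorem of the following kind, which applies on every closed manifold.

\begin{result}[Almost global existence]
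If the small divisors decay at most polynomially in the largest index, then data which are of size $\varepsilon \ll 1$ in $h^{s_c}$ and bounded in $h^s$, with $s$ large in terms of $r$ and $s_c$, generate solutions of size $\mathcal{O}(\varepsilon)$ in $h^{s_c}$ for $|t| \leq \varepsilon^{-r}$.
\end{result}

The proof in \cite{BBGI} introduces spaces of polynomials obeying multilinear estimates inspired by Delort--Szeftel \cite{DS06}, shows that they are stable under Poisson brackets, solves operator valued cohomological equations by induction on the degree, and ends with three coupled differential inequalities. Recently, Sun, Li and Dong \cite{SLD} treated manifolds with boundary. Their abstract theorem, which concerns first order operators and nonlinearities $g$ of order at least three, assumes no multilinear estimate. They produce such estimates by a preliminary normal form, and then apply the normal form theorem and the energy estimates of \cite{BBGI}.

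\medskip

The purpose of this paper is to give a direct proof of the theorem of \cite{BBGI}, stated as Theorem~\ref{thm:main} below, which needs none of this machinery. It has two ingredients.
\begin{itemize}
\item We start from a solution of the linear equation and turn the nonlinearity on slowly. This defines a symplectic change of variables, and the new nonlinear Hamiltonian is the work supplied during the switching. Composing it with the linear flow only delays the switch. Hence it varies slowly along the linear flow, which means that it is resonant up to a negligible error.
\item In the resulting equation, the high modes evolve, up to a negligible error, under a Hermitian band matrix. Their Sobolev norm can then grow only polynomially in time, and this is compensated by their initial smallness.
\end{itemize}

Let us indicate what is borrowed. The overall strategy (low modes keep their super-actions, high modes start very small and grow polynomially) comes from \cite{BFG20,BBGI}, and Lemma~\ref{lem:res} is a variant of their classification of resonant terms. Adiabatic switching is an old idea in physics, both quantum \cite{GL51} and classical \cite{Sol78,SBR85}, and adiabatic invariance to all orders goes back at least to Lenard \cite{Len59}. We are not aware of an earlier use of it to construct normal forms for PDEs. Averaging along the linear flow against a band limited kernel is familiar in many body theory (compare \cite{HW05}). In the present context it appears in \cite{SLD}, together with the observation that a bound on the divisors can take the place of the multilinear estimates. Finally, Lemma~\ref{lem:band} is an elementary instance of the polynomial bounds for time dependent linear equations, see e.g. \cite{MR17}. No result from these works is used in our proof.

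\subsection*{Basic notations}
We write $X \lesssim Y$ if $X \leq CY$ for some constant $C$, and $X \sim Y$ if $X \lesssim Y \lesssim X$. Constants may always depend on the equation, and subscripts indicate further dependencies. We set $\langle u,w \rangle := \sum_j u_j \overline{w_j}$ and $2\partial_{\overline{u_j}} := \partial_{\Re u_j} + \ic \partial_{\Im u_j}$. Differentials are taken in the real sense. For $\bj \in \mathbb{N}^q$ and $\bs \in \{-1,1\}^q$, we write
$$
u_{\bj}^{\bs} := u_{\bj_1}^{\bs_1} \cdots u_{\bj_q}^{\bs_q} \qquad \text{and} \qquad \bs \cdot \omega_{\bj} := \bs_1 \omega_{\bj_1} + \cdots + \bs_q \omega_{\bj_q},
$$
with the convention $u_j^{-1} := \overline{u_j}$.

\section{Abstract theorem}

We fix a non-decreasing sequence $\omega$ of positive numbers, an index $s_0 \geq 0$, an open neighborhood $\mathcal{U}$ of $0$ in $h^{s_0}$ and a function $G \in C^\infty(\mathcal{U};\mathbb{R})$ which vanishes at $0$ together with its first two differentials. We make the following assumptions.
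\begin{itemize}
\item \emph{Smoothness and tame estimate}: for every $s \geq s_0$, the map $g = (\partial_{\overline{u_j}} G)_j$ belongs to $C^\infty(h^s \cap \mathcal{U}; h^s)$ and
\begin{equation}
\label{eq:tame}
\forall u \in h^s \cap \mathcal{U}, \quad \|g(u)\|_{h^s} \lesssim_s \|u\|_{h^s}.
\end{equation}
\item \emph{Weyl law}: for some $\beta > 0$ and all large $\lambda$,
\begin{equation}
\label{eq:weyl}
\# \{ j \in \mathbb{N} \ | \ \omega_j \leq \lambda \} \sim \lambda^\beta.
\end{equation}
\item \emph{Clustering}: $\mathbb{N}$ is the disjoint union of (possibly empty) sets $\mathcal{C}_k$, $k \in \mathbb{N}$, such that, for some $\alpha, \Upsilon > 0$,
\begin{equation}
\label{eq:cluster}
\sup_{k \in \mathbb{N}} \sup_{j \in \mathcal{C}_k} |\omega_j^{1/\alpha} - \Upsilon k| < \infty.
\end{equation}
\item \emph{Non resonance}: call the monomial $u_{\bj}^{\bs}$ \emph{balanced} if $\sum_{i \, : \, \bj_i \in \mathcal{C}_k} \bs_i = 0$ for all $k$. For every $q \geq 1$, there is $a_q > 0$ such that all the monomials of degree $q$ which are not balanced satisfy
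\begin{equation}
\label{eq:nr}
|\bs \cdot \omega_{\bj}| \gtrsim_q \big( \max_i \bj_i \big)^{-a_q}.
\end{equation}
\end{itemize}

\begin{theorem}
\label{thm:main}
Let $r \geq 1$ and $s_c \geq s_0$. There exist $s_* > s_c$ and $\varepsilon_* > 0$ with the following property. If $s \geq s_*$ and $u^{(0)} \in h^s \setminus \{0\}$ satisfies
$$
\|u^{(0)}\|_{h^s} \leq 1 \quad \text{and} \quad \varepsilon := \|u^{(0)}\|_{h^{s_c}} \leq \varepsilon_*,
$$
then \eqref{eq:pde} has a unique solution
$$
u \in C^0\big([-\varepsilon^{-r},\varepsilon^{-r}]; h^s\big) \cap C^1\big([-\varepsilon^{-r},\varepsilon^{-r}]; h^{s - \frac1\beta}\big)
$$
with $u(0) = u^{(0)}$, and $\|u(t)\|_{h^{s_c}} \lesssim_{s_c} \varepsilon$ for all $|t| \leq \varepsilon^{-r}$.
\end{theorem}

Some comments are in order.
\begin{itemize}
\item This contains \cite[Theorem 2.1]{BBGI}. There, the Taylor coefficients of $G$ are also required to satisfy multilinear estimates, which involve an exponent $\nu$, and $s_c$ has to be at least $\max(s_0, (\nu+2)/(\alpha\beta))$.
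\item As in \cite{BBGI}, $\varepsilon_*$ does not depend on $s$, and the constant in the final bound depends neither on $r$ nor on $s$.
\item The threshold $s_*$ is given explicitly in \eqref{eq:param}. It depends only on $r$, $s_c$, $\beta$ and the exponents $a_q$.
\end{itemize}

\section{Applications}

Three equations are treated in \cite[Section 3]{BBGI}: the Klein--Gordon equation on a closed manifold, the Schr\"odinger equation near a ground state on such a manifold, and the Klein--Gordon equation on $\mathbb{R}^d$ with a positive definite quadratic potential. Our assumptions are among those checked for these equations in \cite[Section 4]{BBGI}, so Theorem~\ref{thm:main} can be used there in place of the original theorem. The estimates on products of eigenfunctions of \cite[Appendix A]{BBGI} are then no longer required. The rest of this paper is devoted to the proof of Theorem~\ref{thm:main}.

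\section{Functional setting}

In this section and the next one, we fix $s_1 \geq s_c \geq s_0$ and an integer $p \geq 3$. We work with a small parameter $\gamma > 0$ and a truncation parameter $D \in \mathbb{N}$. \emph{Implicit constants, and the smallness required of $\gamma$, may depend on $s_c$, $s_1$ and $p$. They never depend on $\gamma$ or $D$.}

\subsection{Formalism}

Applying \eqref{eq:weyl} with $\lambda = \omega_j$ and $\lambda = \omega_j/2$ gives $j \sim \omega_j^\beta$. Since $\omega_j \geq \omega_1 > 0$, \eqref{eq:cluster} gives $\omega_j \sim k^\alpha$ for $j \in \mathcal{C}_k$. So, if $\underline{j}$ denotes the smallest element of the cluster containing $j$, we have
\begin{equation}
\label{eq:equiv}
\underline{j} \leq j \quad \text{and} \quad \underline{j} \sim j \sim \omega_j^\beta.
\end{equation}

\begin{definition}[Norms]
For $s \geq 0$, we set $\|u\|_s^2 := \sum_j \underline{j}^{2s} |u_j|^2$, so that $\|u\|_s \leq \|u\|_{h^s} \lesssim_s \|u\|_s$. We abbreviate $\|\cdot\| := \|\cdot\|_{s_c}$, and we use the same symbol for the associated norms of linear and multilinear maps.
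\end{definition}

We identify $\mathbb{C}^D$ with the sequences which vanish for $j > D$. We denote by $\Pi_D$ the projection on this space and by $B(\rho)$ its open ball $\{\|u\| < \rho\}$.

For a real function $W$ on an open subset of $\mathbb{C}^D$, we set $\nabla W := (\partial_{\overline{u_j}} W)_{j \leq D}$, so that $\dd W(u)(h) = 2 \Re \langle \nabla W(u), h \rangle$. A map $\Phi$ is \emph{symplectic} if its differentials preserve $\Im \langle \cdot, \cdot \rangle$. In that case
\begin{equation}
\label{eq:sympl}
\nabla (W \circ \Phi)(v) = -\ic \, \dd \Phi(v)^{-1} \big( \ic \nabla W(\Phi(v)) \big).
\end{equation}
In particular, $\Phi$ sends the solutions of $\ic \partial_t v = \nabla (W \circ \Phi)(v)$ to solutions of $\ic \partial_t u = \nabla W(u)$.

\subsection{The truncated and rescaled system}

For $u \in \mathbb{C}^D$, we set
$$
\Omega u := (\gamma^{-2} \omega_j u_j)_{j \leq D}, \qquad Z_2(u) := \langle \Omega u, u \rangle, \qquad P(u) := \gamma^{-6} G(\gamma^2 u),
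$$
and we consider the ordinary differential equation
\begin{equation}
\label{eq:ode}
\ic \partial_t u = \nabla (Z_2 + P)(u) = \Omega u + \nabla P(u).
\end{equation}
If $u$ solves \eqref{eq:ode}, then $u^D(t) := \gamma^2 u(\gamma^2 t)$ solves the Galerkin approximation of \eqref{eq:pde}, namely
\begin{equation}
\label{eq:galerkin}
\ic \partial_t u^D_j = \omega_j u^D_j + g_j(u^D), \qquad j \leq D.
\end{equation}

The differentials of $g$ are continuous, so any finite number of them are bounded near the origin of $h^{s_c}$ and of $h^{s_1}$. Moreover $g(0) = 0$, $\dd g(0) = 0$ and
$$
\dd^k \nabla P(u) = \gamma^{2k-4} \, \Pi_D \, \dd^k g(\gamma^2 u).
$$
Using Taylor's formula for $k=0,1$, we deduce that, for $\gamma$ small,
\begin{equation}
\label{eq:P}
\begin{aligned}
\|\nabla P(u)\|_s &\lesssim \|u\|_s^2 && \text{if } s \in \{s_c,s_1\} \text{ and } \|u\|_s \leq 1, \\
\|\dd^k \nabla P(u)\| &\lesssim 1 && \text{if } 0 \leq k \leq p+1 \text{ and } \|u\| \leq 1.
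\end{aligned}
\end{equation}
The operator $\Omega$ is large, but it is real and diagonal. Thus $e^{\ic t \Omega}$ is an isometry for all our norms, and $\Omega$ never contributes to an energy estimate.

\subsection{Switched flows}

Fix $\chi \in C^\infty(\mathbb{R};[0,1])$ equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,+\infty)$. Given a delay $\theta \in [-1,1]$, we consider
\begin{equation}
\label{eq:switch}
\ic \partial_t u = \Omega u + \chi(t - \theta) \nabla P(u), \qquad -2 \leq t \leq 1.
\end{equation}

\begin{definition}[Flows $U_\theta^t$]
We denote by $U_\theta^t(v)$ the solution of \eqref{eq:switch} which is equal to $e^{-\ic t \Omega} v$ at $t = -2$, and thus for all $t \leq \theta - 1$.
\end{definition}

Since \eqref{eq:switch} is Hamiltonian, the maps $U_\theta^t$ are symplectic.

\begin{lemma}
\label{lem:flow}
There is $\rho \in (0,\frac12)$, independent of $\gamma$ and $D$, such that the following holds.
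\begin{itemize}
\item[(i)] Let $s \in \{s_c,s_1\}$ and $t_0 \in [-2,1]$. If $\|u(t_0)\|_s < \rho$, the solution of \eqref{eq:switch} exists on $[-2,1]$ and satisfies $\|u(t)\|_s \leq 2 \|u(t_0)\|_s$.
\item[(ii)] For $t \in [-2,1]$, $|\theta| \leq 1$ and $v \in B(\rho)$, the derivatives with respect to $(\theta,v)$, of order at most $p$, of $U_\theta^t(v)$ and of $\dd U_\theta^t(v)^{-1}$ have norm $\lesssim 1$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:P}, we have $|\partial_t \|u\|_s^2| \lesssim \|u\|_s^3$ as long as $\|u\|_s \leq 1$. This gives (i) for $\rho$ small enough.

Now let $w = \partial_\theta^k \dd^\ell U_\theta^t(v)(h_1,\dots,h_\ell)$, where $1 \leq k + \ell \leq p+1$ and $\|h_i\| \leq 1$. Differentiating \eqref{eq:switch} with respect to $(\theta,v)$, we get
$$
\ic \partial_t w = \Omega w + \chi(t-\theta) \, \dd \nabla P(U_\theta^t(v))(w) + f, \qquad \|w(-2)\| \leq 1.
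$$
Here $f$ is a finite sum of terms $\pm\chi^{(m)}(t-\theta) \, \dd^n \nabla P(U_\theta^t(v))(w_1,\dots,w_n)$, where $m,n \leq p+1$ and the $w_i$ are derivatives of $U_\theta^t(v)$ of order between $1$ and $k+\ell-1$. So $\|w\| \lesssim 1$ by \eqref{eq:P}, Gr\"onwall's inequality and induction on $k+\ell$.

For $(k,\ell) = (0,1)$ we have $f = 0$, and Gr\"onwall's inequality, used backward in time, gives $\|h_1\| \lesssim \|w(t)\|$. Thus the inverse of $M := \dd U_\theta^t(v)$ is bounded. Its derivatives are then bounded thanks to the identity $\partial (M^{-1}) = -M^{-1} (\partial M) M^{-1}$.
\end{proof}

\section{Normal form}

\begin{definition}[$\gamma$-resonance]
A polynomial is \emph{$\gamma$-resonant} if it is a linear combination of monomials $v_{\bj}^{\bs}$ such that $|\bs \cdot \omega_{\bj}| \leq \gamma$.
\end{definition}

\subsection{A Birkhoff normal form theorem}

\begin{theorem}
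\label{thm:nf}
The symplectic map $\Phi := U_0^0$ satisfies
$$
(Z_2 + P) \circ \Phi = Z_2 + Q + R \quad \text{on} \quad B(\rho),
$$
where $Q$ is a real $\gamma$-resonant polynomial of degree at most $p$ and, for $v \in B(\rho)$,
\begin{equation}
\label{eq:QR}
\|\dd \nabla Q(v)\| + \|\dd^2 \nabla Q(v)\| \lesssim 1, \qquad \|\nabla R(v)\| \lesssim \gamma^p + \|v\|^p.
\end{equation}
\end{theorem}

\begin{proof}
The proof has three steps.

\step{Step 1: Energy balance.} Along $u(t) = U_0^t(v)$, we have
$$
\partial_t \big[ Z_2(u) + \chi(t) P(u) \big] = \chi'(t) P(u).
$$
We integrate over $[-1,0]$. Since $Z_2(u(-1)) = Z_2(e^{\ic \Omega} v) = Z_2(v)$, we obtain
$$
(Z_2 + P) \circ \Phi = Z_2 + F, \quad \text{where} \quad F(v) := \int_{-1}^0 \chi'(t) P(U_0^t(v)) \, \dd t.
$$

\step{Step 2: $F$ varies slowly along the linear flow.} For $\theta \in \mathbb{R}$, we set $F_\theta(v) := F(e^{-\ic \theta \Omega} v)$. If $|\theta| \leq 1$ and $t \in [-1,0]$, then
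$$
U_0^t(e^{-\ic \theta \Omega} v) = U_\theta^{t+\theta}(v).
$$
Indeed, both sides solve \eqref{eq:switch} with zero delay, and both are equal to $e^{\ic (1-\theta) \Omega} v$ at $t = -1$. Therefore
$$
F_\theta(v) = \int_{-2}^{1} \chi'(t - \theta) P(U_\theta^t(v)) \, \dd t,
$$
and so, by \eqref{eq:sympl},
$$
\nabla F_\theta(v) = -\ic \int_{-2}^{1} \chi'(t - \theta) \, \dd U_\theta^t(v)^{-1} \big( \ic \nabla P(U_\theta^t(v)) \big) \, \dd t.
$$
The point is that this formula can be differentiated with respect to $\theta$ without producing any factor $\Omega$. By \eqref{eq:P} and Lemma~\ref{lem:flow}, it gives, for $v \in B(\rho)$,
\begin{equation}
\label{eq:slow}
\|\partial_\theta^p \nabla F_\theta(v)\| \lesssim 1 \qquad \text{and} \qquad \max_{0 \leq k \leq p} \|\dd^k \nabla F(v)\| \lesssim 1.
\end{equation}
The first bound, proved for $|\theta| \leq 1$, holds uniformly in $\theta \in \mathbb{R}$, because $\nabla F_{\theta_0 + \theta}(v) = e^{\ic \theta_0 \Omega} \nabla F_\theta(e^{-\ic \theta_0 \Omega} v)$.

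\step{Step 3: Averaging.} Fix a real Schwartz function $\psi$ whose Fourier transform $\widehat{\psi}(\xi) = \int \psi(\tau) e^{-\ic \xi \tau} \dd \tau$ is supported in $[-1,1]$ and is equal to $1$ near $0$. Then $\int \psi = 1$ and $\int \tau^k \psi(\tau) \, \dd \tau = 0$ for $k \geq 1$. For a smooth function $W$ on $B(\rho)$, we set
$$
\Av W(v) := \int_{\mathbb{R}} \psi(\tau) W(e^{-\ic \gamma \tau \Omega} v) \, \dd \tau.
$$
This operator multiplies the monomial $v_{\bj}^{\bs}$ by $\widehat{\psi}(\gamma^{-1} \bs \cdot \omega_{\bj})$. Moreover, for real $W$,
\begin{equation}
\label{eq:av}
\nabla \Av W(v) = \int_{\mathbb{R}} \psi(\tau) \, e^{\ic \gamma \tau \Omega} \, \nabla W(e^{-\ic \gamma \tau \Omega} v) \, \dd \tau.
\end{equation}
Let $F_{\leq p}$ be the Taylor polynomial of order $p$ of $F$ at the origin, and set
$$
Q := \Av F_{\leq p}, \qquad R := F - Q = (F - \Av F) + \Av (F - F_{\leq p}).
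$$
Then $Q$ is real and $\gamma$-resonant. The second bound in \eqref{eq:slow}, combined with \eqref{eq:av}, gives both the estimate on $Q$ and $\|\nabla \Av (F - F_{\leq p})(v)\| \lesssim \|v\|^p$. Finally,
$$
\nabla (\Av F - F)(v) = \int_{\mathbb{R}} \psi(\tau) \big( \nabla F_{\gamma \tau}(v) - \nabla F_0(v) \big) \, \dd \tau.
$$
We expand $\theta \mapsto \nabla F_\theta(v)$ to order $p-1$ at $\theta = 0$. The polynomial terms have zero integral against $\psi$. By the first bound in \eqref{eq:slow}, the remainder contributes $\lesssim \gamma^p \int |\tau|^p |\psi(\tau)| \, \dd \tau \lesssim \gamma^p$.
\end{proof}

\subsection{About $\gamma$-resonant terms}

The non resonance condition has not been used so far. We set
\begin{equation}
\label{eq:NK}
a := \max(1,a_1,\dots,a_p), \qquad N := \gamma^{-\frac{1}{2a}}, \qquad K := 1 + p \max_{\underline{j} \leq N} \omega_j.
\end{equation}
By \eqref{eq:equiv}, we have $K \lesssim N^{1/\beta}$. An index $j$ is \emph{low} if $\underline{j} \leq N$, and \emph{high} otherwise. Each cluster is entirely low or entirely high. We decompose $v = y + z$, where $y$ is supported on the low indices and $z$ on the high ones. A matrix $A$ is called \emph{$K$-banded} if $A_{jj'} = 0$ whenever $|\omega_j - \omega_{j'}| > K$.

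\begin{lemma}
\label{lem:res}
For $\gamma$ small, the polynomial $Q$ of Theorem~\ref{thm:nf} has the form
$$
Q(y+z) = Q_0(y) + \langle A(y) z, z \rangle + Q_{\geq 3}(y,z),
$$
where $Q_0$ is real and contains only balanced monomials, $A(y)$ is a Hermitian $K$-banded matrix supported on pairs of high indices, and $Q_{\geq 3}$ is at least cubic in $z$.
\end{lemma}

\begin{proof}
Consider a monomial $v_{\bj}^{\bs}$ of $Q$ with at most two high indices, counted with multiplicity. Since $|\bs \cdot \omega_{\bj}| \leq \gamma \leq 1$, we have
\begin{equation}
\label{eq:high}
\Big| \sum_{i \, : \, \bj_i \text{ is high}} \bs_i \omega_{\bj_i} \Big| \leq K.
\end{equation}
If there are two high indices with opposite signs, the monomial contributes to $\langle A(y) z, z \rangle$, and \eqref{eq:high} is the band condition.

Otherwise the high indices, if there are any, carry the same sign. The frequencies being positive, \eqref{eq:high} and \eqref{eq:equiv} show that all the indices are $\lesssim N$. If the monomial were not balanced, \eqref{eq:nr} would give $\gamma \gtrsim N^{-a} = \gamma^{1/2}$, which is false for $\gamma$ small. So it is balanced. As its high indices carry the same sign, it has none, and it belongs to $Q_0$.

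Since $Q$ is real, $Q_0$ is real and $A(y)$ is Hermitian.
\end{proof}

It follows that $\nabla Q(y) = \nabla Q_0(y)$ is supported on the low indices and that $\dd \nabla Q(y)(z) = A(y) z$ is supported on the high ones. By \eqref{eq:QR} and Taylor's formula, for $y + z \in B(\rho)$, we get
\begin{equation}
\label{eq:split}
\|A(y)\| \lesssim 1 \quad \text{and} \quad \|\nabla Q(y+z) - \nabla Q_0(y) - A(y) z\| \lesssim \|z\|^2.
\end{equation}
Moreover, balanced monomials are invariant under $y_j \mapsto \exp(\ic \tau \underline{j}^{2s_c}) y_j$, $\tau \in \mathbb{R}$. Differentiating $Q_0$ along these rotations, we obtain
\begin{equation}
\label{eq:noether}
\Im \sum_j \underline{j}^{2s_c} \, \overline{y_j} \, \partial_{\overline{y_j}} Q_0(y) = 0.
\end{equation}
So $Q_0$ does not affect $\|y\|$. The effect of $A$ on $\|z\|$ is described by the next lemma.

\begin{lemma}
\label{lem:band}
Let $T \geq 1$ and $T' \in [0,T]$. Assume that, on $[0,T']$,
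$$
\ic \partial_t z = \Omega z + A(t) z + f(t),
$$
where $A$ and $f$ are continuous, and $A(t)$ is Hermitian and $K$-banded with $\|A(t)\| \lesssim 1$. Then, setting $\mu := \beta s_c$, we have for $t \in [0,T']$
$$
\|z(t)\| \lesssim (KT)^{\mu} \Big( \|z(0)\| + \int_0^{t} \|f(\tau)\| \, \dd \tau \Big).
$$
\end{lemma}

\begin{proof}
For $n \geq 1$, let $\pi_n$ be the projection on the indices such that $(n-1)K < \omega_j \leq nK$. We set
$$
E(z) := \sum_{n \geq 1} w_n \|\pi_n z\|_0^2, \qquad w_n := \Big( 1 + \frac{n}{T} \Big)^{2\mu}.
$$
By \eqref{eq:equiv}, we have $\|z\|^2 \sim \sum_j \omega_j^{2\mu} |z_j|^2$. For the indices selected by $\pi_n$, we have $1 + n/T \leq 2 + \omega_j \lesssim \omega_j \leq KT(1 + n/T)$. Hence
\begin{equation}
\label{eq:E}
E(z) \lesssim \|z\|^2 \lesssim (KT)^{2\mu} E(z).
\end{equation}
Since $A$ is Hermitian and $\pi_{n'} A \pi_n = 0$ for $|n - n'| \geq 2$,
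$$
\partial_t E(z) = 2 \sum_{n \geq 1} (w_{n+1} - w_n) \, \Im \langle A \pi_n z, \pi_{n+1} z \rangle + 2 \sum_{n \geq 1} w_n \, \Im \langle \pi_n f, \pi_n z \rangle.
$$
Now $0 \leq w_{n+1} - w_n \lesssim w_n / T$. Furthermore, $nK$ separates the frequencies selected by $\pi_n$ from those selected by $\pi_{n+1}$, so
$$
\|\pi_{n+1} A \pi_n z\|_0 \lesssim (nK)^{-\mu} \|A \pi_n z\| \lesssim (nK)^{-\mu} \|\pi_n z\| \lesssim \|\pi_n z\|_0.
$$
By the Cauchy--Schwarz inequality, $|\partial_t E(z)| \lesssim T^{-1} E(z) + \|f\| \, E(z)^{1/2}$. As $t \leq T$, the result follows from Gr\"onwall's inequality and \eqref{eq:E}.
\end{proof}

\section{Dynamical consequences: proof of Theorem \ref{thm:main}}

The estimates below do not depend on the direction of time, so we only consider $t \geq 0$.

\step{Step 1: Parameters.} Given $r \geq 1$ and $s_c \geq s_0$, we set
\begin{equation}
\label{eq:param}
\begin{gathered}
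m := s_c + 3r(\beta s_c + 1), \qquad p := \lfloor 2m \rfloor + 1, \\
s_1 := s_c + 2ap, \qquad s_* := s_c + 8ap,
\end{gathered}
\end{equation}
where $a$ is defined in \eqref{eq:NK}. Let $s \geq s_*$ and $u^{(0)}$ be as in the theorem, and set
$$
\gamma := \varepsilon^{1/3}, \qquad T := \varepsilon^{-r} = \gamma^{-3r}.
$$
All the smallness conditions imposed on $\varepsilon$ will depend only on $r$ and $s_c$. Since $K \lesssim N^{1/\beta}$ and $N \leq \gamma^{-1}$, we have
\begin{equation}
\label{eq:loss}
(KT)^{\beta s_c} \, T \lesssim \gamma^{-m}.
\end{equation}

\step{Step 2: Initial datum in the new variables.} Fix $D \in \mathbb{N}$. By H\"older's inequality, $\|u^{(0)}\|_{s_1} \leq \|u^{(0)}\|_{s_c}^{3/4} \|u^{(0)}\|_{s_*}^{1/4} \leq \gamma^{9/4}$. So the rescaled datum satisfies
$$
\|\gamma^{-2} \Pi_D u^{(0)}\| \leq \gamma \quad \text{and} \quad \|\gamma^{-2} \Pi_D u^{(0)}\|_{s_1} \leq \gamma^{1/4}.
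$$
We solve \eqref{eq:switch}, with $\theta = 0$, backward from this datum at $t = 0$. Lemma~\ref{lem:flow}~(i) provides $v^{(0)} = y^{(0)} + z^{(0)}$ such that
$$
\Phi(v^{(0)}) = \gamma^{-2} \Pi_D u^{(0)}, \qquad \|v^{(0)}\| \leq 2\gamma, \qquad \|v^{(0)}\|_{s_1} \leq 1.
$$
In particular, $\|z^{(0)}\| \leq N^{-(s_1 - s_c)} = \gamma^p$.

\step{Step 3: Bootstrap.} Let $v = y + z$ be the maximal solution in $B(\rho)$ of
$$
\ic \partial_t v = \nabla (Z_2 + Q + R)(v), \qquad v(0) = v^{(0)}.
$$
Consider an interval $[0,T']$, with $T' \leq T$, on which
\begin{equation}
\label{eq:boot}
\|y\| \leq 3\gamma \quad \text{and} \quad \|z\| \leq \gamma^{p/2}.
\end{equation}
On this interval $\|v\| \leq 4\gamma$. By \eqref{eq:QR} and \eqref{eq:split}, the equation splits into
$$
\ic \partial_t y = \Omega y + \nabla Q_0(y) + f_1, \qquad \ic \partial_t z = \Omega z + A(y) z + f_2,
$$
with $\|f_1\| + \|f_2\| \lesssim \gamma^p$. By \eqref{eq:noether}, we have $|\partial_t \|y\|^2| \leq 2 \|y\| \, \|f_1\|$, and so
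$$
\|y(t)\| \leq 2\gamma + C\gamma^{p - 3r}.
$$
By Lemma~\ref{lem:band} and \eqref{eq:loss},
$$
\|z(t)\| \lesssim (KT)^{\beta s_c} \, T \gamma^p \lesssim \gamma^{p - m}.
$$
Since $p - 3r > 1$ and $p - m > p/2$, both inequalities in \eqref{eq:boot} are strict when $\gamma$ is small. By continuity, $v$ exists and satisfies \eqref{eq:boot} on $[0,T]$.

Now $\Phi(v)$ solves \eqref{eq:ode}, and $\|\Phi(v)\| \leq 2\|v\| \leq 8\gamma$ by Lemma~\ref{lem:flow}~(i). Thus $u^D(t) := \gamma^2 \Phi(v(\gamma^2 t))$ solves \eqref{eq:galerkin} with datum $\Pi_D u^{(0)}$, and
\begin{equation}
\label{eq:uniform}
\forall D \in \mathbb{N}, \ \forall t \in [0,T], \quad \|u^D(t)\| \leq 8\varepsilon.
\end{equation}

\step{Step 4: Removing the truncation.} The map $g$ is locally Lipschitz on $h^s \cap \mathcal{U}$ and the linear flow is a strongly continuous group of isometries of $h^s$. So \eqref{eq:pde} has a unique maximal solution $u \in C^0([0,T^{\max}); h^s \cap \mathcal{U})$ with datum $u^{(0)}$. As $\omega_j \sim j^{1/\beta}$, it is of class $C^1$ in $h^{s - 1/\beta}$.

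For $\varepsilon$ small, the ball $\{u \in h^{s_c} \ | \ \|u\| \leq 9\varepsilon\}$ is contained in $\mathcal{U}$, and $g$ is Lipschitz on it for the norm $\|\cdot\|$. Suppose that $u$ stays in this ball on an interval $[0,T']$, with $T' \leq T$ and $T' < T^{\max}$. Duhamel's formula for $\Pi_D u - u^D$ gives, for $t \leq T'$,
$$
\|u(t) - u^D(t)\| \leq \|u(t) - \Pi_D u(t)\| + C \int_0^t \|u(\tau) - u^D(\tau)\| \, \dd \tau.
$$
The first term on the right tends to $0$ as $D \to \infty$, uniformly on $[0,T']$, because $u$ is bounded in $h^s$ there and $s > s_c$. By Gr\"onwall's inequality and \eqref{eq:uniform}, we get $\|u\| \leq 8\varepsilon$ on $[0,T']$. By continuity, $\|u(t)\| \leq 8\varepsilon$ for all $t \in [0,T] \cap [0,T^{\max})$.

Finally, assume that $T^{\max} \leq T$. By \eqref{eq:tame} and Gr\"onwall's inequality, $u$ and $g(u)$ are bounded in $h^s$ on $[0,T^{\max})$. By Duhamel's formula, $u(t)$ converges in $h^s$ as $t \to T^{\max}$. The limit lies in the above ball, hence in $\mathcal{U}$, and this contradicts maximality. So $T^{\max} > T$ and
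$$
\forall t \in [0,\varepsilon^{-r}], \quad \|u(t)\|_{h^{s_c}} \leq C_{s_c} \|u(t)\| \leq 8 \, C_{s_c} \, \varepsilon,
$$
where $C_{s_c} := \sup_j (j/\underline{j})^{s_c}$. Theorem~\ref{thm:main} is proved. \qed

\end{document}
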